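\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fb}{\overline F}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}

\title{Credible Second-Price Auctions\\ Take Time and Expose Losers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller who cannot commit to her rules can be trusted to run an English auction, but that auction is slow and discloses losing values. We show that these costs come with the second-price outcome itself, and we determine their size. We allow continuous values, arbitrary messages, and private randomization, and we do not assume strategy-proofness. Holding the seller's undetectable gain to a fraction $\eps$ of revenue takes $\Theta(1/\eps)$ rounds in the worst case over regular priors. If she can invent bidders, it takes $\Omega(1/\sqrt\eps)$ rounds under every smooth prior. An auction that is nearly credible under all regular priors exposes, in the limit, at least $\sum_{j=3}^n 2/j\approx2\ln n$ bidders whose values lie below the price. A simple clock attains this number.
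\end{abstract}

What must bidders give up to obtain the second-price outcome from a seller they cannot trust? \citet{RothkopfTeisbergKahn1990} attribute the rarity of sealed second-price auctions to fear of cheating and reluctance to disclose values. The English auction removes the first concern, at the cost of many rounds and of revealing where losers stop. \citet{NakamuraOkamoto2026} prove that a deterministic protocol on a finite grid cannot be credible while concealing every value below the price. Their result leaves room for a protocol that is almost credible, very fast, and almost perfectly private, perhaps by having bidders randomize. We rule out such protocols and find the best attainable trade-offs.

We study any exchange of private messages that produces the second-price outcome with the optimal reserve, exactly or approximately. Nothing is assumed about why bidders follow their strategies. A protocol is $\eps$-credible if no deviation that each bidder finds consistent with the rules raises expected revenue by more than a fraction $\eps$.

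An example shows the difficulty. Suppose a clock rises in steps of 10, and bidders who leave at the same step are ranked by sealed exit bids. A bidder who leaves between 60 and 70 with an exit bid of 67 can still win. The seller can therefore keep a fictitious rival active until he leaves and then charge him 67. Smaller steps do not help. Randomization does. Let every bidder submit an exit bid for every step in advance, one genuine and the rest decoys. Questions can then be ordered so that leaving always means losing, and the seller gains at most one step. This \emph{decoy clock} produces the exact second-price outcome and is $\eps$-credible with $O(1/\eps)$ rounds.

Our main result is that nothing does better. For any number of bidders, there is a regular prior under which every $\eps$-credible protocol needs $\Omega(1/\eps)$ rounds, even if it is designed for that prior (Theorem~\ref{thm:rounds}). If the seller can invent bidders, every smooth prior requires $\Omega(1/\sqrt\eps)$ rounds, even when all messages are public (Theorem~\ref{thm:shill}). Credibility also has a precise privacy cost. In the limit, a protocol that is credible under all regular priors must expose $\sum_{j=3}^n2/j$ bidders below the price, and it need expose no more (Theorem~\ref{thm:privacy}). Thus the number of exposed losers is unbounded, although their share can vanish.

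All three bounds follow from one structural fact: a nearly credible protocol must pass through the prices from below, with two bidders moving together (Proposition~\ref{prop:main}). To prove it, we give each bidder an account that bounds what the seller can still collect from him, and we compare each price with this account. If a price becomes unattractive against one bidder alone, a slightly higher price must become attractive against the other. The product of the two comparisons is then negative. But this product is a martingale, because bidders speak in turn, and it cannot be appreciably positive until the auction has passed that price. So it is rarely negative either.

The closest result is the trilemma of \citet{AkbarpourLi2020}: ascending auctions are the only credible, strategy-proof, optimal auctions. They use dominant strategies, exact credibility, deterministic play, and finitely many values. We drop these four assumptions; in exchange, we use a particular prior or allow invented bidders. The distinction matters for work that escapes the trilemma by cryptography \citep{FerreiraWeinberg2020,EssaidiFerreiraWeinberg2022}. \citet{FerreiraWeinberg2020} require only ex post incentive compatibility, which the trilemma does not cover. With commitments and fines, they need two rounds for any bounded prior. Theorem~\ref{thm:rounds} shows that ordinary communication cannot match this. \citet{KomoKominersRoughgarden2025} ask whether shill-proof, optimal, ex post incentive compatible auctions need many rounds. They exclude one action per bidder and show that a small fraction of the English auction's rounds can suffice. To our knowledge, Theorem~\ref{thm:shill} is the first lower bound that grows with the required precision.

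Our privacy measure quantifies the contextual privacy of \citet{HauptHitzig2026}, restricted to the lower tail as in \citet{NakamuraOkamoto2026}. The clock that attains our bound simplifies Haupt and Hitzig's ascending-join protocol; see also \citet{ChewWangZheng2026}. Round bounds in secure computation \citep{Kushilevitz1992,MajiPrabhakaranRosulek2009} start from a security requirement, whereas ours start from the seller's revenue. Three tools are borrowed: dual martingales \citep{Rogers2002,BrownSmithSun2010}, bi-martingales \citep{AumannHart1986}, and the continuous release of messages \citep{Bennett1999,Braverman2013}. The Appendix contains the constructions and the proof of the privacy bound.

\section{Protocols, Accuracy, and Credibility}\label{sec:model}

There is one object and there are $n\ge2$ bidders, with independent values drawn from a prior $\pi$ on $[0,\infty)$. Write $\Fb(p)=\Pr(v>p)$ and $R(p)=p\Pr(v\ge p)$. Choose units so that $R$ is maximized at 1, and let $R^*=R(1)>0$. Bidder $i$'s \emph{threshold} is
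\[
y_i=\max\bigl\{1,\max_{j\ne i}v_j\bigr\}.
\]
The second-price rule sells to a bidder with $v_i\ge y_i$ at price $y_i$. Call $\pi$ \emph{regular} if it is supported on $[0,2]$, has a positive density on $[0,2)$ and possibly an atom at 2, and has a nondecreasing virtual value that vanishes at 1. Under a regular prior, this rule maximizes revenue among incentive compatible, individually rational mechanisms \citep{Myerson1981}.

\begin{definition}[Protocol]
A protocol has finitely many rounds. In each round, the seller sends each bidder a message and each bidder replies. The seller then announces each bidder's allocation and payment. Messages lie in standard Borel spaces and may be random. The law of a seller's message depends on the history. The law of a bidder's message depends on his value and his own earlier communication.
\end{definition}

We list the messages as \emph{steps}: the seller, bidder 1, \dots, bidder $n$, the seller again, and so on. The \emph{transcript} is the full list, including the outcome. Each step depends on at most one value, so values remain independent given the history. Let $\mu_i$ be the posterior distribution of $v_i$.

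\begin{definition}[Accuracy]
A protocol is \emph{$\delta$-accurate} if, with probability one, losers pay nothing, the object is sold whenever some value exceeds $e^\delta$, and any winner $w$ has $v_w\ge e^{-\delta}y_w$ and pays between $e^{-\delta}y_w$ and $e^\delta y_w$. It is \emph{exact} if $\delta=0$.
\end{definition}

In particular, bidder $i$ wins whenever $v_i>e^\delta y_i$. The definition covers arbitrary tie-breaking and protocols that round values to a fine grid.

\subsection{Deviations by the Seller}

In a \emph{run}, the seller contacts bidders in any order, sends any messages, and selects at most one winner. Bidders follow their prescribed strategies. As in \citet{NakamuraOkamoto2026}, a bidder sees only his own messages and outcome, and does not observe elapsed time.

\begin{definition}[Credibility]
A run is \emph{safe} if, for each bidder, every event concerning his value, messages, and outcome that has probability zero under the protocol also has probability zero under the run. A protocol is \emph{$\eps$-credible under $\pi$} if no safe run has expected revenue above $1+\eps$ times that of the protocol.
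\end{definition}

In a \emph{shill strategy against $i$}, the seller runs the protocol with bidder $i$ and produces every other step herself. She draws each such step from a law that depends on the history and is absolutely continuous with respect to its honest conditional law. Bidder $i$ cannot detect this, even if he sees the whole transcript. Let $V_i$ be the supremum of his expected payment over these strategies.

\begin{definition}[Shill-proofness]
A protocol is \emph{$\eps$-shill-proof} if $V_i\le(1+\eps)R^*$ for every $i$.
\end{definition}

This is the single-real-bidder case of the concern in \citet{KomoKominersRoughgarden2025}. It is also what credibility requires, up to the accuracy error, when a seller facing one bidder can claim to face $n$, as in \citet{FerreiraWeinberg2020}.

\subsection{A Demanding Prior}

For $0<\alpha\le1/16$, define $\pi_\alpha$ on $[0,2]$ by
\[
\Pr(v\ge p)=\Bigl(\frac{\alpha}{\alpha+(1-\alpha)p}\Bigr)^{1/(1-\alpha)}.
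\]
Its virtual value below 2 is $\alpha(p-1)$, so it is regular and 1 is its unique optimal reserve. Direct calculation gives
\begin{equation}\label{eq:test}
R^*\le\alpha,\qquad (1-2\alpha)R^*\le R(p)\le R^*\quad\text{for }1\le p\le2.
\end{equation}
Thus a bidder rarely meets the reserve, and all prices in $[1,2]$ earn nearly the same revenue.

\section{Credibility Forces a Slow Ascent}\label{sec:main}

\begin{theorem}[The time cost of credibility]\label{thm:rounds}
There are constants $c,C,\eps_0>0$ such that the following hold for all $n\ge2$ and $0<\eps\le\eps_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\delta\le\eps$ and $\alpha\le\eps/n$, every $\delta$-accurate protocol that is $\eps$-credible under $\pi_\alpha$ has at least $c/\eps$ rounds.
\item For every regular prior, some exact, ex post incentive compatible, $\eps$-credible protocol has at most $C/\eps$ rounds.
\end{enumerate}
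\end{theorem}

Appendix~\ref{app:clocks} proves (ii). For (i), we first bound the shill values $V_i$. We then show that small shill values force two bidders to pass through the prices together, and finally count the rounds this takes.

\subsection{From Credibility to Shill Values}

\begin{lemma}\label{lem:reduce}
Under the hypotheses of Theorem~\ref{thm:rounds}(i), every bidder has $V_i\le(1+O(n\eps))R^*$, and at least two have $V_i\le(1+O(\eps))R^*$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Call a bidder \emph{dismissible} if some shill strategy makes him lose with probability one. We claim that at most one bidder is not dismissible. Define $W_i\in\{0,1\}$ backward along the history. At the end, $W_i=1$ if and only if $i$ wins. Before a step of bidder $i$, set $W_i=1$ if its next value is 1 with positive conditional probability. Before any other step, set $W_i=1$ if its next value is 1 with conditional probability one.

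If $W_i=0$ initially, the seller can keep it at zero by conditioning each step she produces, so $i$ is dismissible. If $W_i=W_j=1$ initially for $i\ne j$, then at each step both remain 1 with positive probability, since at most one of the two is speaking. The honest protocol would have two winners with positive probability. This proves the claim.

Now let the seller approach bidders one at a time, starting with the exceptional bidder if there is one. She uses a nearly optimal shill strategy against each until someone wins, and dismisses the rest. This run is safe. Each bidder wins with probability at most $\Pr(v\ge e^{-\delta})\le e^\delta R^*$, so revenue can be brought arbitrarily close to at least $(1-ne^\delta R^*)\sum_iV_i$.

Honest revenue is at most $ne^{2\delta}R^*$, because bidder $i$ pays at most $e^\delta y_i\mathbf1\{v_i\ge e^{-\delta}y_i\}$ and $y_i$ is independent of $v_i$. Since $nR^*\le\eps$, credibility gives $\sum_iV_i\le n(1+O(\eps))R^*$. Simulating opponents with values below 1 gives $V_i\ge e^{-\delta}\Fb(e^\delta)\ge(1-O(\eps))R^*$ for every $i$. Both conclusions follow.
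\end{proof}

\subsection{An Account for Each Bidder}

\begin{lemma}\label{lem:account}
For any finite $V\ge V_i$, there is a bounded nonnegative martingale $A_i$ that starts at $V$, moves only at bidder $i$'s steps, and ends at or above the minimum of 3 and his payment.
\end{lemma}

\begin{proof}
Define $U$ backward. At the end, it is the minimum of 3 and $i$'s payment. Before a step of $i$, it is the conditional expectation of its next value. Before any other step, it is the conditional essential supremum of its next value. The seller can condition each step she produces on $U$ falling by an arbitrarily small amount. Doing so does not affect the posterior of $v_i$ at a given history. Hence $U$ starts at or below $V_i$.

Start $A_i$ at $V$ and let it copy the increments of $U$ at $i$'s steps. It is a bounded martingale. Since $U$ almost surely does not rise at other steps, $A_i\ge U\ge0$.
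\end{proof}

We need continuous paths. Code the message at step $t$ as a number $\Xi\in[0,1]$. Let an outside observer watch $s\Xi+B_s$, where $B$ is an independent Brownian motion, and rescale $s\in[0,\infty]$ to the time interval $[t-1,t]$. By Bayes' formula, conditional expectations of bounded functions of the history are continuous in $s$. As $s\to\infty$, they converge to their values after the step, because the observations determine $\Xi$. Extend $A_i$ and $\mu_i$ by these conditional expectations. The protocol is unchanged, values remain independent given the observations, and only the speaker's pair $(A_i,\mu_i)$ moves.

Since only one pair moves at a time, an expression that is linear in each pair separately is a martingale. Conditioning each $v_i$ on a set $T_i$ of positive probability gives a new law with density $\prod_i\mu_i(T_i)/\pi(T_i)$. Dividing by this density yields the following principle.

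\begin{quote}
(M) Under the conditioned law, an expression that is linear in each normalized pair $(A_i,\mu_i)/\mu_i(T_i)$ separately is a continuous local martingale.
\end{quote}

We combine (M) with the maximal inequality: a nonnegative local martingale starting at $a$ reaches $b$ with probability at most $a/b$.

Fix two bidders, labeled 1 and 2, and an interval $[p_0,p_1]\subset(e^\delta,2]$ with $\Lambda:=\Fb(p_1)>0$. Assume that, for some $V$ and some $\xi\in(0,1]$,
\begin{equation}\label{eq:flat}
\begin{gathered}
V\ge\max\{V_1,V_2,R^*\},\qquad e^\delta-1\le\xi,\\
V-e^{-\delta}z\Fb(e^\delta z)\le\xi\Lambda\quad\text{for all }z\in[p_0,p_1].
\end{gathered}
\end{equation}
Start both accounts at $V$. Condition every other bidder on a positive-probability set of values below $e^{-\delta}p_0$, and call the resulting law $\PP'$. Let $\PP$ also condition on $v_1,v_2>p_1$. For $z\in[p_0,p_1]$, define
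\[
m_i=\frac{\mu_i}{\mu_i((p_1,\infty))},\qquad r_i=\frac{A_i}{\mu_i((p_1,\infty))},\qquad S_i(z)=m_i((z,\infty))\ge1,
\]
\[
G_i(z)=zS_i(z)-r_i,\qquad u_i(z)=r_i-e^{-\delta}z\,m_i((e^\delta z,\infty))\ge-G_i(z).
\]
Thus $G_i(z)$ compares the revenue from price $z$ with bidder $i$'s account. In an English auction, it is near zero until the clock passes $z$, and then falls with the clock. For $x\le y$,
\begin{equation}\label{eq:slope}
G_i(y)-G_i(x)=(y-x)S_i(x)-y\,m_i((x,y])=(y-x)S_i(y)-x\,m_i((x,y]).
\end{equation}
By \eqref{eq:flat}, $V-\xi\Lambda\le z\Fb(z)\le V$ on the interval. At time zero, therefore,
\begin{equation}\label{eq:initial}
r_i\le3,\qquad-\xi\le G_i\le0,\qquad u_i\le\xi,\qquad m_i((x,y])\le3(y-x)+\xi.
\end{equation}

\begin{lemma}\label{lem:signs}
Fix $y\in[p_0,p_1]$. With $\PP$-probability one, at all times:
\begin{enumerate}[label=(\alph*)]
\item $u_i(z)\ge0$ for $m_{3-i}$-almost every $z\in[p_0,p_1]$, for $i=1,2$;
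\item $\min_iG_i(y)\le\xi\max_ir_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work under $\PP'$, since $\PP$ is absolutely continuous with respect to it.

(a) If $v_2=z$ and $v_1>e^\delta z$, bidder 1 wins and pays at least $e^{-\delta}z$. The transcript determines the outcome, so the signed measure
\[
\bigl[A_1-e^{-\delta}z\,\mu_1((e^\delta z,\infty))\bigr]\,\mu_2(dz)
\]
on $[p_0,p_1]$ is nonnegative at the end. Its mass on each interval is a continuous martingale, so it is nonnegative at all times. The other bidder is symmetric.

(b) We show that at all times at least one of the two bidders satisfies
\begin{equation}\label{eq:either}
A_i\ge e^{-\delta}y\,\mu_i((y,\infty)).
\end{equation}
At the end, this is immediate if either posterior has no mass above $y$. Otherwise, accuracy implies that one of the two wins and pays at least $e^{-\delta}y$. Now proceed backward. During a step of bidder 1, the pair $(A_2,\mu_2)$ is constant. If \eqref{eq:either} fails for bidder 2, it holds for bidder 1 almost surely at the end of the step, and hence throughout the step by the martingale property. Bidder 2's steps are symmetric, and other steps change neither pair. Finally, \eqref{eq:either} gives $G_i(y)\le(e^\delta-1)r_i$.
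\end{proof}

\subsection{Neither Bidder Can Run Ahead}

For $y\in[p_0,p_1]$ and $\eta\ge\xi$, let
\[
\Psi(y,\eta)=\sum_{i=1}^2\int_{(p_0,y]}\frac{u_i(z)}{(\eta+y-z)^2}\,m_{3-i}(dz).
\]
It is large when one bidder is likely to set a price near $y$ that earns little from the other. By (M) and Lemma~\ref{lem:signs}(a), it is a nonnegative local martingale under $\PP$. Split $(p_0,y]$ into intervals of length $\eta$, starting from $y$. By \eqref{eq:initial}, each initially has mass at most $4\eta$, so $\Psi$ starts at no more than $2\xi(4/\eta)\sum_{l\ge1}l^{-2}\le14\xi/\eta$. Hence
\begin{equation}\label{eq:psi}
\PP\bigl(\Psi(y,\eta)\text{ ever reaches }1/8\bigr)\le112\,\xi/\eta.
\end{equation}

The next lemma says that a price is abandoned for both bidders only if all lower prices are.

\begin{lemma}\label{lem:order}
At any time when $\Psi(y,\eta)<1/8$ and $G_1(y),G_2(y)\le-\eta$,
\[
G_i(x)\le-\tfrac12(\eta+y-x)\qquad\text{for }i=1,2\text{ and all }x\in[p_0,y].
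\]
\end{lemma}

\begin{proof}
Let $d(x)=\eta+y-x$ and $M(x)=(m_1+m_2)((x,y])$. By \eqref{eq:slope}, $G_i(x)\le-d(x)+2M(x)$. It suffices to show that $M\le d/4$ on $[p_0,y]$.

Otherwise, let $x^*$ be the supremum of the points where this fails. Since $M$ is right-continuous and $M(y)=0$, the inequality holds on $[x^*,y]$. Thus $x^*>p_0$ is a limit of failing points from the left, and $(m_1+m_2)([x^*,y])\ge d(x^*)/4$. On $[x^*,y]$, we have $u_i\ge-G_i\ge d/2$, so the integrand in $\Psi$ is at least $1/(2d(x^*))$. Therefore $\Psi\ge1/8$, a contradiction.
\end{proof}

\begin{proposition}[Two bidders ascend together]\label{prop:main}
Assume \eqref{eq:flat}. Let $K\ge4$, let $\theta=200K^3\xi$, and take
\[
p_0\le x\le p_1-K^2\xi\bigl(\log_2(1/\xi)+2\bigr)^5.
\]
Let $\omega(x)$ be the first time that $\min_iG_i(x)\le-\theta$. With $\PP$-probability at least $1-250/K$, either $\omega(x)=\infty$, or at some time no later than $\omega(x)$,
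\begin{equation}\label{eq:ascent}
G_i(z)\le-\tfrac12(x-z)\qquad\text{for both $i$ and all }z\in[p_0,x].
\end{equation}
\end{proposition}

\begin{proof}
We show that a failure at one price would cause a failure twice as deep at a slightly higher price. Define
\[
\eta_j=K\xi(j+1)^2,\quad s_j=K^2\xi(j+2)^4,\quad\theta_j=2^j\theta,\quad x_0=x,\quad x_{j+1}=x_j+s_j.
\]
Since $(j+2)^4\le81\cdot2^j$,
\begin{equation}\label{eq:scales}
\eta_j\le\eta_{j+1}\le s_j/4,\qquad 2Ks_j\le\theta_j.
\end{equation}
Let $J$ be the least $j\ge0$ with $\theta_j\ge K$. Then $J\le\log_2(1/\xi)+1$, so $x_J\le p_1$. Define the stopping times
\[
\omega_j=\inf\{t:\min_iG_i(x_j)\le-\theta_j\},\qquad\tau_j=\inf\{t:\max_iG_i(x_j)\le-\eta_j\},
\]
and let $\rho$ be the first time that $\max_ir_i\ge K$.

\emph{The product martingale.} For $0\le j<J$, put
\[
X_j=6\eta_{j+1}\theta_j-\bigl(G_1(x_{j+1})-\eta_{j+1}\bigr)\bigl(G_2(x_{j+1})-\eta_{j+1}\bigr).
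\]
It is a local martingale by (M). We claim that it is nonnegative up to time $\sigma_j=\min\{\omega_{j+1},\tau_{j+1},\rho\}$. The two factors are not both positive, by Lemma~\ref{lem:signs}(b) and $K\xi\le\eta_{j+1}$. If both are negative, continuity of paths implies that one is at least $-2\eta_{j+1}$ and the other is at least $-\theta_{j+1}-\eta_{j+1}\ge-3\theta_j$. This proves the claim. By \eqref{eq:initial}, $X_j$ starts at no more than $6\eta_{j+1}\theta_j$. Hence
\[
\PP\bigl(X_j\text{ reaches }s_j\theta_j/8\text{ by time }\sigma_j\bigr)\le\frac{48\eta_{j+1}}{s_j}=\frac{48}{K(j+2)^2}.
\]
Discard these events, the event $\rho<\infty$, and the events in \eqref{eq:psi} for $(x_j,\eta_j)$, $0\le j\le J$. Their total probability is at most $(31+6+185)/K<250/K$.

\emph{Failure propagates.} On the remaining paths, we claim that $\omega_j<\tau_j$ implies $\omega_{j+1}<\tau_{j+1}$ for $j<J$. Consider time $t=\omega_j<\tau_j$. After relabeling, $G_2(x_j)=-\theta_j$ and $G_1(x_j)>-\eta_j$. Since $S_2(x_j)\le x_jS_2(x_j)\le r_2<K$, equations \eqref{eq:slope} and \eqref{eq:scales} give
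\[
G_2(z)\le-\theta_j+Ks_j\le-\theta_j/2\qquad\text{for }z\in[x_j,x_{j+1}].
\]
Bidder 1 can have little mass on this interval, because
\[
\frac18>\Psi(x_{j+1},\eta_{j+1})\ge\frac{\theta_j/2}{(2s_j)^2}\,m_1((x_j,x_{j+1}]).
\]
That mass is thus at most $s_j^2/\theta_j\le s_j/8$. By \eqref{eq:slope},
\[
G_1(x_{j+1})\ge-\eta_j+s_j-s_j/4\ge s_j/2.
\]
It follows that $X_j\ge(s_j/4)(\theta_j/2)$ at time $t$, so $\sigma_j<t$.

If $\tau_{j+1}\le t$, Lemma~\ref{lem:order} at time $\tau_{j+1}$ gives $G_i(x_j)\le-s_j/2\le-\eta_j$ for both bidders. This contradicts $t<\tau_j$. As $\rho=\infty$, we must have $\omega_{j+1}<t<\tau_{j+1}$, proving the claim.

Finally, $G_i>-r_i>-K\ge-\theta_J$, so $\omega_J=\infty$. By the claim, $\tau_0\le\omega_0=\omega(x)$. If $\omega(x)$ is finite, Lemma~\ref{lem:order} at time $\tau_0$ gives \eqref{eq:ascent}.
\end{proof}

\subsection{Counting Rounds}

\begin{lemma}\label{lem:count}
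There are absolute constants $c_0,\xi_0>0$ such that, if \eqref{eq:flat} holds with $\xi\le\xi_0$ and $p_1-p_0\ge\xi^{2/3}$, the protocol has at least $c_0(p_1-p_0)/\xi$ rounds.
\end{lemma}

\begin{proof}
Take $K=500$. Consider the prices $z_l=p_0+3\theta l$, $l\ge0$, in the lower half of $[p_0,p_1]$. There are at least $(p_1-p_0)/(6\theta)$ of them. For small $\xi$, Proposition~\ref{prop:main} applies to each.

Every $\omega(z_l)$ is finite under $\PP$. Indeed, one of the two bidders wins and pays at least $e^{-\delta}p_1$. At the end, that bidder has $G_i(z_l)\le z_l-e^{-\delta}p_1\le-\theta$. Also, $\omega(z_l)$ falls in a step of bidder 1 or 2, since only those steps move $G_1$ or $G_2$.

Call $l$ \emph{good} if the conclusion of the proposition holds at $z_l$. Suppose $l<l'$ and $l'$ is good. By time $\omega(z_{l'})$, both bidders have simultaneously had $G_i(z_l)\le-3\theta/2$. But through the end of the step containing $\omega(z_l)$, the bidder who is silent at that step has $G_i(z_l)\ge-\theta$. Hence $\omega(z_{l'})$ falls in a strictly later step.

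Good indices therefore occupy distinct steps of bidders 1 and 2, and each round has two such steps. In expectation, at least half of the indices are good. So there are at least $(p_1-p_0)/(24\theta)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}(i)]
Take the two bidders supplied by Lemma~\ref{lem:reduce}, and condition the others on values below 1. Let $[p_0,p_1]=[5/4,7/4]$. By \eqref{eq:test}, $\Lambda\ge R^*/2$, and \eqref{eq:flat} holds with $V=(1+O(\eps))R^*$ and $\xi$ equal to an absolute constant times $\eps$. Apply Lemma~\ref{lem:count}.
\end{proof}

\section{Every Smooth Prior Requires Many Rounds against Shills}\label{sec:shill}

The proof used $\pi_\alpha$ for two purposes: to bound the shill values, and to obtain an interval of nearly optimal prices. When the seller can invent bidders, the first is part of credibility. The second is available near any smooth maximum of $R$.

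\begin{theorem}[The time cost of deterring shills]\label{thm:shill}
Let $n\ge2$, and let $\eps>0$ be sufficiently small.
\begin{enumerate}[label=(\roman*)]
\item Suppose $R(p)\ge R^*(1-B(p-1)^2)$ on $[1,2]$ for a constant $B>0$. If $\delta\le\eps$, every $\delta$-accurate, $\eps$-shill-proof protocol has $\Omega(1/\sqrt\eps)$ rounds.
\item Suppose $\pi$ is regular and $R(p)\le R^*(1-b(p-1)^2)$ on $[1,2]$ for a constant $b>0$. Then some exact, ex post incentive compatible, $\eps$-shill-proof protocol has $O(1/\sqrt\eps)$ rounds.
\end{enumerate}
The implied constants and the bound on $\eps$ depend only on $B$ and $b$.
\end{theorem}

The hypothesis of (i) holds whenever the density is continuously differentiable around the reserve. This includes the exponential prior and the uniform prior on $[0,2]$. The latter satisfies both hypotheses.

\begin{proof}
Part (ii) is in Appendix~\ref{app:clocks}. For (i), take $V=(1+\eps)R^*$ and $[p_0,p_1]=[1+4\eps,1+\sqrt\eps]$. Condition any other bidders on values at most $1+\eps$. This event has positive probability because $(1+\eps)\Fb(1+\eps)\le R^*\le1$. For small $\eps$, we have $\Lambda\ge R^*/2$ and, for $z\in[p_0,p_1]$,
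\[
e^{-\delta}z\Fb(e^\delta z)\ge(1-2\eps)(1-4B\eps)R^*.
\]
Thus \eqref{eq:flat} holds with $\xi=(6+8B)\eps$, and Lemma~\ref{lem:count} applies.
\end{proof}

Public messages do not weaken this bound, since it uses only one real bidder. Neither do fines for abandoning the auction, since the shills always complete the protocol.

\section{How Many Losers Must a Credible Auction Expose?}\label{sec:privacy}

Let $\ell(v)$ be the second-highest value, and let $Z(v)$ be the law of the transcript at profile $v$. Fix a resolution $\lambda\in(0,1)$. Define the \emph{exposure} of a protocol by
\[
\mathcal E_\lambda=\EE\sum_{i=1}^n\mathbf1\{v_i+\lambda<\ell(v)\}\,\TV\bigl(Z(v),Z(v_i+\lambda,v_{-i})\bigr),
\]
where $v$ is uniform on $[1,2]^n$ and $\TV$ is total variation distance. For a deterministic protocol, this is the expected number of losers whose values the seller distinguishes from values $\lambda$ higher, although both lie below the price. The lower-tail contextual privacy of \citet{NakamuraOkamoto2026} requires $\mathcal E_\lambda=0$ for every $\lambda$. Sealed bids give $\mathcal E_\lambda\to n-2$ as $\lambda\to0$.

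\begin{theorem}[The privacy cost of credibility]\label{thm:privacy}
Fix $n\ge3$ and $\lambda\in(0,1)$, and let $L_n=\sum_{j=3}^n2/j$.
\begin{enumerate}[label=(\roman*)]
\item For every $\beta>0$, there is $\eps>0$ such that every $\eps$-accurate protocol that is $\eps$-credible under some $\pi_\alpha$ with $\alpha\le\eps/n$ has
\[
\mathcal E_\lambda\ge(1-\lambda)^nL_n-\beta.
\]
\item For every $\delta>0$, one deterministic $\delta$-accurate protocol is $(e^\delta-1)$-credible under all regular priors and has $\mathcal E_\lambda\le L_n+n\lambda$.
\end{enumerate}
\end{theorem}

Both bounds tend to $L_n=2\ln n+O(1)$ as $\lambda\to0$. The reason is as follows. Suppose $j$ bidders have values at least $x$. Before the auction can move appreciably beyond $x$, two of them must show that their values exceed $x$. Until then, the seller learns almost nothing about higher values. The bidder whose value is actually $x$ is therefore among the two tested with probability at least $2/j$. Summing over the ranks below the price gives $L_n$. Appendix~\ref{app:privacy} makes this argument precise.

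\section{Conclusion}

A second-price outcome cannot be made credible under all regular priors without the slow ascent of an English auction. Randomization, rich messages, and weaker incentive requirements for bidders do not avoid it. They also cannot reduce the number of exposed losers below about $2\ln n$. The results cover continuous values and private randomization, two extensions that \citet{NakamuraOkamoto2026} leave open. Our credibility criterion is Bayesian, while theirs is prior-free, so our theorems do not contain their impossibility.

When the number of bidders is known, our lower bounds use the prior $\pi_\alpha$. They apply to protocols designed for that prior and to any format meant to work under all regular priors. We do not settle whether a protocol tailored to one light-tailed prior and a known number of bidders can be faster or more private.

\appendix
\section{Two Credible Clocks}\label{app:clocks}

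Both constructions use an observation that underlies the credibility of ascending auctions in \citet{AkbarpourLi2020}. Call a procedure a \emph{clock} if it learns about values only through questions of the form ``Is your value at least $q$?'', sells only to a bidder who always answered yes, and charges his highest accepted $q$. Fix the procedure's randomness and the other values. The bidder then faces a posted price, determined by the path on which he always answers yes. So every clock is incentive compatible and individually rational. Under a regular prior, it earns no more than the second-price rule.

\paragraph{The decoy clock.} Choose $1=q_0<\dots<q_L=2$. These points divide $[1,2]$ into cells $[q_l,q_{l+1})$, with the last cell closed. In the first round, each bidder says whether his value is at least 1 and submits one exit bid for each cell. In the cell containing his value, the bid is his value. In every other cell, it is an independent draw from the prior conditioned on that cell.

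Bidders with values at least 1 are active. If there is none, the object is unsold. If there is one, he pays 1. Otherwise, process the cells in increasing order. In each cell, the \emph{leader} is the active bidder with the highest exit bid, with ties broken by index.
\begin{enumerate}[label=(\roman*)]
\item Ask the other active bidders whether their values lie above the cell. Those who say no leave. If all leave, the leader wins and pays the highest of their exit bids.
\item Otherwise, ask the leader. If he leaves and only one bidder remains, that bidder wins and pays the leader's exit bid. If at least two remain, proceed to the next cell.
\end{enumerate}
In the last cell, the only permitted answer is no. There are at most $2L+1$ rounds.

\begin{proof}[Proof of Theorems~\ref{thm:rounds}(ii) and~\ref{thm:shill}(ii)]
A bidder who leaves has a value equal to his exit bid in that cell. An active bidder's value is at least his exit bid. Hence both stopping rules give the second-price outcome, for all decoys. Any sequence of replies is consistent with some value and some decoys. Following the protocol is therefore ex post optimal for each bidder.

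A bidder's list of exit bids has the same law whichever cell contains his value, and also when his value is below 1. His other answers depend only on his cell. Any safe run can thus be simulated by drawing the lists independently of values and asking threshold questions. In a safe run, the winner has always answered yes. If his highest accepted threshold is $q_l$, he pays at most $q_{l+1}$. Charging $q_l$ instead gives a clock.

If $q_{l+1}\le(1+\eps)q_l$ for all $l$, every safe run consequently earns at most $1+\eps$ times the honest revenue. This needs $L=O(1/\eps)$ cells and proves Theorem~\ref{thm:rounds}(ii).

Against one bidder, a clock is a random posted price. Hence $V_i\le\max_lq_{l+1}\Pr(v\ge q_l)$. Choose
\[
q_{l+1}=\min\bigl\{2,\ q_l\bigl(1+\eps+b(q_l-1)^2\bigr)\bigr\}.
\]
Since $(1-a)(1+\eps+a)\le1+\eps$ for $a\ge0$, we get $V_i\le(1+\eps)R^*$. There are $O(1/\sqrt\eps)$ cells with $q_l-1\le\sqrt\eps$. For each $j\ge0$, there are $O(1+2^{-j}/(b\sqrt\eps))$ cells with $2^j\sqrt\eps<q_l-1\le2^{j+1}\sqrt\eps$. Summing over $j\le\log_2(1/\sqrt\eps)$ proves Theorem~\ref{thm:shill}(ii).
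\end{proof}

\paragraph{The join clock.} Prices are $1,e^\delta,e^{2\delta},\dots$, and bidders enter in index order. An entrant is the challenger. He is offered the next price above the leader's last accepted price, or 1 if there is no leader. If he accepts, he becomes the leader and the former leader, if any, becomes the challenger. A challenger who refuses leaves. The next bidder enters when there is no challenger. The final leader pays his last accepted price.

\begin{proof}[Proof of Theorem~\ref{thm:privacy}(ii)]
Suppose the winner pays $q$. Every rival refused a price at most $e^\delta q$. If $q>1$, some rival accepted $e^{-\delta}q$. Thus the protocol is $\delta$-accurate and earns at least $e^{-\delta}$ times the second-price revenue. Every safe run is a clock, so the protocol is $(e^\delta-1)$-credible under every regular prior.

For $i\ge3$, let $a_i$ be the second-highest of $v_1,\dots,v_{i-1}$, and set $a_1=a_2=-\infty$. Bidder $i$'s first offer exceeds $a_i$. If $v_i+\lambda\le a_i$, both $v_i$ and $v_i+\lambda$ refuse it and give the same transcript. The expected number of bidders with $v_i>a_i$ is $2+L_n$. This count includes the two highest bidders, who do not contribute to $\mathcal E_\lambda$. Finally, $\Pr(a_i-\lambda<v_i\le a_i)\le\lambda$ for each $i$.
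\end{proof}

\section{Proof of Theorem~\ref{thm:privacy}(i)}\label{app:privacy}

Take any sequence of protocols satisfying the hypothesis with $\eps\to0$ and $\delta=\eps$; $o(1)$ refers to this limit. Fix $\gamma\in(0,1)$ and a small $\kappa=\lambda/q$, where $q\ge4$ is an integer. We will let $\kappa\to0$ after $\eps$, and $\gamma\to0$ last. \emph{Cells} are now intervals $(z,z+\kappa]$ with $z$ on the grid $1+\kappa\mathbb Z$. Let $p_1=2-\kappa$, and let $p'$ be the largest grid point at most $2-2\kappa$.

Fix a set $D$ of $j\ge3$ bidders and a cell $I=(x,x+\kappa]$ with $1\le x\le p'-\lambda-\kappa$. Throughout, condition each bidder outside $D$ on a fixed cell in $(1,x]$. Call a cell \emph{upper} if it lies in $(x+\lambda,p']$, and set $p_0=x+2\kappa$.

By Lemma~\ref{lem:reduce} and \eqref{eq:test}, condition \eqref{eq:flat} holds for every pair of bidders, with a common $V=(1+o(1))R^*$ and $\xi=O(n\eps)$. Define $m_i,r_i,S_i,G_i$ as before for every $i\in D$. At time zero, $r_i=p_1+o(1)$ and
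\[
m_i((z,z'])=p_1(1/z-1/z')+o(1)\qquad\text{for }1\le z<z'\le p_1.
\]

Let $\QQ$ condition all members of $D$ on values above $p_1$. For a cell $C$, let $\rho_i(C)$ be $m_i(C)$ divided by its initial value. This is the likelihood ratio of $v_i\in C$ to $v_i>p_1$. Suppose $\QQ'$ instead places some members in cells $C_i$. Then, for any event $H$ determined at a finite stopping time,
\begin{equation}\label{eq:change}
\QQ'(H)\ge\EE_\QQ\Bigl[\mathbf1_H\prod_i\rho_i(C_i)\Bigr],
\end{equation}
where the product runs over those members and is evaluated at that time.

Let $h_i$ be the first time that $\mu_i(I)/\pi(I)\le\gamma\mu_i((p_1,\infty))/\Lambda$. Under $\QQ$, this is the first time that $\rho_i(I)\le\gamma$. Let $\sigma$ be the second smallest of the times $h_i$, $i\in D$.

The time $\sigma$ is finite under $\QQ$. Indeed, the final payment is at least $e^{-\delta}p_1$. By accuracy, the winner's value and his threshold both exceed $x+\kappa$ with posterior probability one. Since the posterior is a product, the winner and some other bidder have no posterior mass on $[0,x+\kappa]$. Both belong to $D$.

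\emph{Step 1: one bidder cannot pass $I$ alone.} Let $H$ be the event that, at some time, some $i\in D$ has $G_i(p_0)\le-\lambda/4$ while every other member $l$ has $\rho_l(I)\ge\gamma$.

Fix $i$ and move the other members to $I$. Bidder $i$ then wins and pays at least $e^{-\delta}x$ whenever $v_i>p_0$. As in Lemma~\ref{lem:signs}(a), the process $r_i-e^{-\delta}xS_i(p_0)$ is a nonnegative local martingale under this law. It starts at no more than $4\kappa+o(1)$ and is at least $-G_i(p_0)$. The maximal inequality and \eqref{eq:change} give
\[
\QQ(H)\le\frac{16n\kappa}{\lambda\gamma^n}+o(1).
\]

\emph{Step 2: little is learned about upper cells by time $\sigma$.} Take $K=\eps^{-1/4}$ in Proposition~\ref{prop:main}. Then $\theta\to0$, and for small $\eps$ the proposition applies at each grid point $z\in[x+\lambda,p']$. Let $t(z)$ be the first time that some member of $D$ has $G_i(z)\le-\theta$.

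Suppose $t(z)\le\sigma$. At most one member has $h_l<\sigma$; all others have $\rho_l(I)\ge\gamma$ up to time $\sigma$. Choose a pair containing this exceptional member, if there is one, and the member who triggers $t(z)$. Then $t(z)$ is the time $\omega(z)$ for that pair. Apply the proposition with the remaining members moved to $I$. By \eqref{eq:change} and a union bound over pairs, its conclusion fails on a part of our event with $\QQ$-probability at most $250n^2/(K\gamma^n)=o(1)$. When it holds, at some time no later than $\sigma$ both members of the pair have
\[
G_i(p_0)\le-(z-p_0)/2\le-\lambda/4.
\]
Then $H$ occurs. There are finitely many grid points, so outside $H$ and an event of probability $o(1)$, we have $t(z)>\sigma$ for all of them.

Until $t(z)$, each $G_i(z)+\theta$ is a nonnegative $\QQ$-local martingale starting at no more than $\theta$. It reaches $\sqrt\theta$ with probability at most $\sqrt\theta$. Hence, with $\QQ$-probability at least $1-\QQ(H)-o(1)$, at time $\sigma$ we have $|G_i(z)|\le\sqrt\theta$ for all $i\in D$ and all these $z$. In that case, $r_i\ge p'-\sqrt\theta$, and every upper cell $C=(z,z']$ satisfies
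\[
m_i(C)\ge r_i(1/z-1/z')-2\sqrt\theta.
\]
Since $p'>2-3\kappa$, for small $\eps$ this gives $\rho_i(C)\ge1-2\kappa$ at time $\sigma$. Call the event that all these last inequalities hold $H'$.

\emph{Step 3: two members are exposed.} Choose an upper cell $C_l$ for each $l\in D$. Let $Q_i^-$ place $i$ in $I$ and each other member $l$ in $C_l$. Let $Q_i^+$ differ only by placing $i$ in the upper cell $I+\lambda$. Consider the event $E_i=\{h_i\le\sigma<\infty\}$.

At time $h_i$, the likelihood of $v_i\in I$ is at most $\gamma$ times that of $v_i>p_1$. Hence $Q_i^-(E_i)\le\gamma$. By \eqref{eq:change}, $Q_i^+(E_i)\ge(1-2\kappa)^n\QQ(E_i\cap H')$. At least two of the events $E_i$ occur under $\QQ$. They depend only on the transcript and independent noise, so the distances between transcript laws satisfy
\begin{equation}\label{eq:two}
\sum_{i\in D}\TV(Q_i^-,Q_i^+)\ge2(1-2\kappa)^n\Bigl(1-\frac{16n\kappa}{\lambda\gamma^n}\Bigr)-n\gamma-o(1).
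\end{equation}
The right side tends to 2 in the stated order of limits.

\emph{Step 4: summing over ranks.} The density of $\pi_\alpha$ varies by a factor $1+O(\kappa)$ within each cell. Replacing it by the uniform density therefore changes each distance in \eqref{eq:two} by $O(n\kappa)$. By convexity, the resulting distance is at most the average of $\TV(Z(v),Z(v_i+\lambda,v_{-i}))$ over the corresponding cells.

Now average \eqref{eq:two} over independent choices of the $C_l$ in $(x+\lambda+\kappa,p']$ and of the outsiders' cells in $(1,x]$. At the resulting profiles, $v_i+\lambda<\ell(v)$, because $j\ge3$. Moreover, $i$ and the profile determine $D$ and $I$, so no contribution is counted twice. For each $i\in D$, these profiles have probability $\kappa(p'-x-\lambda-\kappa)^{j-1}(x-1)^{n-j}$. Summing over $D$ and $I$ and taking limits gives
\[
\liminf\mathcal E_\lambda\ge\sum_{j=3}^n2\binom nj\int_1^{2-\lambda}(2-\lambda-x)^{j-1}(x-1)^{n-j}\,dx=(1-\lambda)^n\sum_{j=3}^n\frac2j.
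\]
The sequence of protocols was arbitrary, which proves the theorem. \qed

\end{document}
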